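\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sch}{\mathcal S}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\one}{\mathbf 1}
\newcommand{\Ef}{\mathbf E}
\newcommand{\es}{\mathbf e}
\newcommand{\Tube}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\tPsi}{{\widetilde\Psi}}
\newcommand{\tpsi}{\widetilde\psi}

\newtheorem{deff}{Definition}
\newtheorem{theo}{Theorem}
\newtheorem*{theo*}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}
\newtheorem{remark}{Remark}

\title[A Wiener lemma for time-scale molecules]{A Wiener lemma for time-scale molecules in anisotropic Besov and Triebel-Lizorkin spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

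\begin{document}

\begin{abstract}
In this article we characterize the wavelet frames that extend to atomic decompositions of Besov and Triebel-Lizorkin spaces. The dilation is any expansive matrix, the translations may be irregular, and neither oversampling nor band-limitation is assumed.

We prove that one dual system serves a compact range of parameters $(1/p,\alpha)$, $1\le p\le\infty$, if and only if the frame coefficients give an equivalent norm at each point of the convex hull of that range. As a consequence, a smooth wavelet system has a dual frame of smooth molecules exactly when it is a frame for every homogeneous Sobolev space.

These results follow from a left-inversion theorem for almost diagonal matrices. That theorem also shows that a Calder\'on-Zygmund operator with $T1=T^*1=0$ has an inverse of the same kind if and only if it is invertible on $H^1$, on $\BMO$ and on every $L^p$, $1<p<\infty$.
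\end{abstract}
\maketitle

\section{Introduction}
A frame of $L^2(\R^d)$ is defined by an inequality: the size of the coefficients of a function has to be comparable to its norm. Hilbert space geometry turns this inequality into an expansion. For a time-scale system,
\[
W(\psi,A,\Lambda)=\big\{\psi_{j,\lambda}=|\det A|^{-j/2}\psi(A^{-j}\cdot-\lambda)\ \big|\ j\in\Z,\ \lambda\in\Lambda\big\},
\]
the expansion reads,
\begin{equation}\label{eq_intro}
f=\sum_{j,\lambda}\ip{f}{\psi_{j,\lambda}}\tpsi_{j,\lambda}=\sum_{j,\lambda}\ip{f}{\tpsi_{j,\lambda}}\psi_{j,\lambda}.
\end{equation}
Most uses of wavelets in analysis require Equation \eqref{eq_intro} in $L^p$, Hardy, Sobolev or Besov spaces. Ideally, the dual functions $\tpsi_{j,\lambda}$ should be \emph{molecules}, that is, they should satisfy the same kind of estimates as the functions $\psi_{j,\lambda}$.

For Gabor frames and frames of translates the corresponding problem is solved by non-commutative versions of Wiener's lemma \cite{Ja,Gr04,BCHL}. A matrix with enough off-diagonal decay over an index set of polynomial growth, if bounded below on one $\ell^p$ space, has a left inverse with off-diagonal decay \cite{ABK,Te}. Time-scale index sets grow exponentially, and for them this is false. Tchamitchian and Lemari\'e found smooth wavelet Riesz bases of $L^2$ that give no expansion in some $L^p$, and Calder\'on-Zygmund operators whose $L^2$ inverse is not a Calder\'on-Zygmund operator \cite{Tc,Me,MC}. For this reason wavelets have remained outside the theory of localized frames (see the discussions in \cite{BG,RVV1}).

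The positive results available for general systems are sufficient conditions. One group of them requires the nodes to be dense enough \cite{FG,FJ,GH}; under that assumption Romero, van Velthoven and Voigtlaender \cite{RVV1} obtained dual molecules in great generality. A second group requires a frame operator to be close to an operator that is known to be invertible \cite{BL1,BL2,RVV2}. This is how Bui and Laugesen answered Meyer's question about the Mexican hat. Finally, Cabrelli, Molter and Romero \cite{CMR} treated arbitrary well-spread sets $\Lambda$ by choosing a window with small spectrum and applying Beurling's balayage theorem \cite{Be} at each scale.

Here we give a condition that is necessary and sufficient. It says that the failure of a norm equivalence, somewhere in the convex hull of the range under consideration, is the only obstruction to the existence of a good dual system.

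\subsection{Overview of the results}
Call a system \emph{norming} for a function space if the natural sequence norm of the coefficients of $f$ is equivalent to the norm of $f$. Our main result is the following (see Theorem \ref{th_main} for the complete statement).

\begin{theo*}
Let $A$ be an expansive matrix and let $\Psi$ be a set of time-scale molecules adapted to the smoothness exponents $\alpha$ in an open interval $I$. Let $\Omega$ be the set of points $(1/p,\alpha)\in[0,1]\times I$ such that $\Psi$ is norming for the anisotropic Besov space $\dot B^{\alpha,p}_p$. For a compact set $K\subseteq[0,1]\times I$ the following are equivalent.
\begin{itemize}
\item[(i)] There is one dual system that gives a bounded reconstruction formula in all the spaces $\dot B^{\alpha,q}_p$ with $(1/p,\alpha)\in K$ and $1\le q\le\infty$.
\item[(ii)] The convex hull of $K$ is contained in $\Omega$.
\end{itemize}
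If these hold and $K$ contains a segment $[0,1]\times\{\alpha\}$, then the dual system can be chosen to consist of molecules.
\end{theo*}

The theorem is not a formality even when $K$ is one point, since for $p\neq2$ an operator that is bounded below on $\ell^p$ need not have a bounded left inverse. The dual system also works on Triebel-Lizorkin spaces, and on a range that is usually larger than $K$. This has the following consequences.

\begin{itemize}
\item A set of molecules has a dual frame of molecules, adapted to exponents near $\alpha=0$, if and only if it is norming for $H^1$, $\BMO$ and all $L^p$, $1<p<\infty$. For scalar dilations it suffices that it be a frame for the Hilbert spaces $\dot H^s$, $|s|\le d/2$. No exponent can be omitted from either condition (Corollary \ref{coro_lp} and Section \ref{sec_examples}).
\item If $\psi$ is a Schwartz function with all moments vanishing, then $W(\psi,A,\Lambda)$ gives an atomic decomposition of all anisotropic Besov and Triebel-Lizorkin spaces, $0<p,q\le\infty$, if and only if it is a frame for each anisotropic Sobolev space (Theorem \ref{th_smooth}). This identifies all the systems of this kind that enjoy the decomposition obtained in \cite{CMR} for painless windows.
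\item The spectrum of an operator in the algebra of Calder\'on-Zygmund operators with $T1=T^*1=0$ is the union of its spectra on $H^1$, $\BMO$ and $L^p$, $1<p<\infty$ (Theorem \ref{th_cz}).
\item The dyadic Mexican hat system has a dual frame of molecules for every relatively separated set of translations in which consecutive points are at most $\pi/2$ apart (Corollary \ref{coro_hat}). The Mexican hat expansions in \cite{BL2} concern integer translations.
\end{itemize}

\subsection{Technical overview}
The task is to find a left inverse for an almost diagonal matrix $M$ that is bounded below. The canonical choice $(M^*M)^{-1}M^*$ can fail even when a good left inverse exists (see Section \ref{sec_examples}). We build the inverse row by row with the Hahn-Banach theorem, in the spirit of Beurling's duality between sampling and balayage. There are two difficulties.

First, each row has to work for all the spaces at once. We obtain this from a lower bound for $M$ in Orlicz-type modulars (Lemma \ref{lemma_modular}). Its proof uses a partition of unity in the \emph{size} of the sequence, and it is the step that requires convexity.

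Second, rows chosen independently need not form a bounded operator. We show that an approximate solution of $Mu=0$ is determined, $m$ scales below a given node, by only $O(m)$ of its values at coarser scales. All these solutions then have a common envelope, at the cost of a factor $m$ (Lemma \ref{lemma_envelope}). Since $\Omega$ is open, there is an exponential gain that absorbs this factor.

Several auxiliary ideas are known. Conjugation by slowly varying weights appears in \cite{Ja}, and commutators with partitions of unity in \cite{Sj,ABK}. The openness of $\Omega$ is a version of \v Sne\u\i berg's theorem \cite{Sn}, and our local norms are of two-microlocal type \cite{JM}. We prove the forms of these facts that we need.

\subsection{Organization}
Section \ref{sec_spaces} introduces the spaces and the molecules. Section \ref{sec_lower} studies lower bounds, and Section \ref{sec_bal} constructs left inverses. In Section \ref{sec_dual} we deduce the results on dual systems. Section \ref{sec_app} contains applications and examples, and Section \ref{sec_ext} some remaining questions.

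\section{Anisotropic spaces and molecules}\label{sec_spaces}
\subsection{Nodes and almost diagonal matrices}
Fix an expansive matrix $A\in\R^{d\times d}$ and let $b:=|\det A|$. A \emph{node} is a pair $P=(j,\lambda)\in\Z\times\R^d$. We write,
\[
|P|:=b^j,\qquad x_P:=A^j\lambda,\qquad \pi(P)f:=b^{-j/2}f(A^{-j}\cdot-\lambda),
\]
and we let $\square_P$ be the set $A^j(k+[0,1)^d)$, $k\in\Z^d$, that contains $x_P$. An \emph{index set} is a family of nodes, possibly with repetitions, such that the number of nodes $(j,\lambda)$ with $j$ fixed and $\lambda$ in a unit cube is uniformly bounded. Examples are $\Gamma:=\Z\times\Z^d$, and $\Z\times\Lambda$ with $\Lambda$ relatively separated. A disjoint union of two index sets is an index set. Sums over nodes always run over an index set.

Choose $\zeta>0$ such that $b^\zeta$ is smaller than the modulus of every eigenvalue of $A$, and let,
\[
\sigma(x):=\sum_{j\in\Z}b^{j\zeta}\min(1,|A^{-j}x|).
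\]
This function is continuous, even and subadditive, it satisfies $\sigma(Ax)=b^\zeta\sigma(x)$, and $\{\sigma\le1\}$ is bounded. For two nodes we set,
\[
\Delta(P,Q):=\big(|P|^\zeta+|Q|^\zeta+\sigma(x_P-x_Q)\big)^{1/\zeta},\qquad
H(P,Q):=\frac{\Delta(P,Q)^2}{|P||Q|}\ge1.
\]
Subadditivity gives $\Delta(O,P)^\zeta\le\Delta(O,Q)^\zeta+\Delta(P,Q)^\zeta-|Q|^\zeta$, and therefore,
\begin{equation}\label{eq_triangle}
|\Delta(O,P)^\zeta-\Delta(O,Q)^\zeta|\le\Delta(P,Q)^\zeta,\qquad
\frac{\Delta(O,P)}{\Delta(O,Q)}\le\frac{\Delta(P,Q)}{|Q|}\le H(P,Q).
\end{equation}
It follows that $H(O,P)\le H(O,Q)H(Q,P)$. We call a function $F$ on nodes \emph{$c$-Lipschitz} if $|F(P)-F(Q)|\le c\log H(P,Q)$. The functions $\log|P|$, $\log\Delta(O,P)$ and $\log H(O,P)$ are $1$-Lipschitz in $P$.

By comparing volumes, an index set has $\lesssim r/b^j$ nodes $Q$ with $|Q|=b^j$ and $\Delta(P,Q)\le r$, and it has none if $b^j>r$. Hence,
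\begin{equation}\label{eq_count}
\sum_{Q:\,\Delta(P,Q)\le r}|Q|^a\lesssim r^a,\qquad(a>1,\ r>0).
\end{equation}

For a bounded open interval $I=(a_-,a_+)$ let,
\[
\omega_I(P,Q):=\Big(\frac{|P|}{\Delta(P,Q)}\Big)^{a_+}\Big(\frac{|Q|}{\Delta(P,Q)}\Big)^{1-a_-}.
\]
We identify a matrix with the operator that it defines, and $|T|$ is the matrix of absolute values of $T$. If $I_\eps$ denotes the open $\eps$-neighborhood of $I$, then $\omega_{I_\eps}(P,Q)=\omega_I(P,Q)H(P,Q)^{-\eps}$.

The position of $Q$ relative to a base node $O$ is described by,
\[
t(Q)=t_O(Q):=\frac{|Q|}{\Delta(O,Q)}\le1,\qquad n(Q)=n_O(Q):=\frac{\Delta(O,Q)}{|O|}\ge1.
\]
Thus $\omega_I(O,\cdot)=t^{1-a_-}n^{-a_+}$ and $\omega_I(\cdot,O)=t^{a_+}n^{a_--1}$. For $z=(1/p,\alpha)\in[0,1]\times\R$ and a parameter $\tau$ we define a global and a local norm,
\[
\norm{u}_z:=\big\lVert(|Q|^{1/p-\alpha}u(Q))_Q\big\rVert_{\ell^p},\qquad
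\norm{u}_{z,O}:=\big\lVert t^{1/p-\alpha}n^{-\tau}u\big\rVert_{\ell^p}.
\]

\begin{lemma}\label{lemma_schur}
Let $\alpha\in I$ and $a_--1<\tau<a_+$. Then,
\begin{align}
\sum_Q\omega_I(P,Q)\,t(Q)^\alpha n(Q)^\tau&\lesssim t(P)^\alpha n(P)^\tau,\label{eq_row}\\
\sum_P\omega_I(P,Q)\,t(P)^{1-\alpha}n(P)^{-\tau}&\lesssim t(Q)^{1-\alpha}n(Q)^{-\tau}.\label{eq_col}
\end{align}
Moreover, $\omega_I$ is bounded for the norms $\norm{\cdot}_z$ and $\norm{\cdot}_{z,O}$, where $z=(1/p,\alpha)$ and $1\le p\le\infty$. The constants are independent of $O$ and $p$, and locally uniform in $\alpha$ and $\tau$.
\end{lemma}
\begin{proof}
Let $a:=1-a_-+\alpha>1$ and $\gamma:=\tau-\alpha$, so that $a+\gamma>0$. We claim that,
\[
\sum_{Q:\,\Delta(P,Q)\le r}|Q|^a\Delta(O,Q)^\gamma\lesssim r^a\big(r+\Delta(O,P)\big)^\gamma.
\]
If $2r^\zeta\le\Delta(O,P)^\zeta$, then $\Delta(O,Q)\approx\Delta(O,P)$ in the sum, and Equation \eqref{eq_count} applies. Otherwise $\Delta(O,Q)\lesssim r$. The terms with $\Delta(O,Q)\approx2^{-k}r$ then contribute $\lesssim(2^{-k}r)^{a+\gamma}$, and we sum over $k$.

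Splitting according to the size of $\Delta(P,Q)$, we bound the left side of Equation \eqref{eq_row} by a multiple of,
\[
|O|^{-\tau}|P|^{a_+}\sum_{k\ge0}(2^k|P|)^{\alpha-a_+}\big(2^k|P|+\Delta(O,P)\big)^\gamma.
\]
The last factor is $\lesssim2^{k\max(\gamma,0)}\Delta(O,P)^\gamma$. Since $\max(\alpha,\tau)<a_+$, the total is $\lesssim|O|^{-\tau}|P|^\alpha\Delta(O,P)^\gamma=t(P)^\alpha n(P)^\tau$.

Since $\omega_I(P,Q)=\omega_{1-I}(Q,P)$, Equation \eqref{eq_col} is Equation \eqref{eq_row} for the parameters $(1-I,1-\alpha,-\tau)$. Schur's test now gives the bound for $\norm{\cdot}_{z,O}$. For $\norm{\cdot}_z$ we use it with $\tau=\alpha$ in Equation \eqref{eq_row} and $\tau=\alpha-1$ in Equation \eqref{eq_col}.
\end{proof}

We record two cases of Equation \eqref{eq_row}. The first one uses that $H^{-2}=\omega_{(-1,2)}$.
\begin{equation}\label{eq_product}
\sum_QH(P,Q)^{-2}\lesssim1,\qquad\sum_Q\omega_{I_\eps}(P,Q)\,\omega_I(Q,O)\lesssim\omega_I(P,O).
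\end{equation}

\subsection{Function and sequence spaces}
We use the homogeneous anisotropic spaces $\dot B^{\alpha,q}_p$ and $\dot F^{\alpha,q}_p$ of \cite{Bo1,BH,Bo2}, with the parametrization of \cite{CMR}. They are subspaces of $\Sch'/\mathcal P$, which is the dual of the space $\Sch_0$ of Schwartz functions with all moments vanishing. The space $\dot F^{0,2}_p$ is $L^p$ for $1<p<\infty$, the anisotropic Hardy space for $p=1$, and anisotropic $\BMO$ for $p=\infty$. The Hilbert spaces $\dot B^{\alpha,2}_2$ are the anisotropic Sobolev spaces. For scalar $A$ we have $\dot B^{\alpha,2}_2=\dot H^{d\alpha}$.

It is convenient to divide the usual coefficient at a node $P$ by $|P|^{1/2}$. The sequence norms on an index set then become,
\begin{align*}
\norm{u}_{\dot b^{\alpha,q}_p}&=\Big\lVert\big(b^{j(1/p-\alpha)}\norm{u}_{\ell^p(\{|P|=b^j\})}\big)_j\Big\rVert_{\ell^q},\\
\norm{u}_{\dot f^{\alpha,q}_p}&=\Big\lVert\Big(\sum_P|P|^{-\alpha q}|u(P)|^q\one_{\square_P}\Big)^{1/q}\Big\rVert_{L^p},\qquad(p<\infty),\\
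\norm{u}_{\dot f^{\alpha,q}_\infty}&=\sup_{O\in\Gamma}\Big(\frac1{|O|}\int_{\square_O}\sum_{|P|\le|O|}|P|^{-\alpha q}|u(P)|^q\one_{\square_P}\Big)^{1/q}.
\end{align*}
In particular $\norm{\cdot}_z$ is the norm of $\dot b^{\alpha,p}_p$. We write $\Ef=\Ef^{\alpha,q}_p$ for a space of either type and $\es=\es^{\alpha,q}_p$ for its sequence space.

We call \emph{admissible} the Besov spaces with $1\le p,q\le\infty$ and the Triebel-Lizorkin spaces with $1\le p\le\infty$, $1<q<\infty$. For these, $\Ef'$ and $\es'$ denote the spaces of the same type with parameters $-\alpha,p',q'$. Adjoints of matrices are taken with respect to the pairing $\sum_P|P|u(P)\overline{v(P)}$. Thus $T^*(Q,P)=\overline{T(P,Q)}\,|P|/|Q|$ and $\omega_I^*=\omega_{-I}$.

Fix $\varphi\in\Sch$ with $\hat\varphi$ supported in $[-1/2,1/2]^d\setminus\{0\}$ and $\sum_j|\hat\varphi((A^*)^j\xi)|^2=1$ for $\xi\ne0$. For $Q\in\Gamma$ let $\varphi_Q:=\pi(Q)\varphi$, and let,
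\[
C_\varphi f(Q):=|Q|^{-1/2}\ip f{\varphi_Q},\qquad S_\varphi u:=\sum_{Q\in\Gamma}|Q|^{1/2}u(Q)\varphi_Q,\qquad\Pi:=C_\varphi S_\varphi.
\]
We quote the following results of Frazier and Jawerth \cite{FJ}, in the anisotropic form due to Bownik and Ho \cite{Bo1,BH,Bo2,Bo3}.

\begin{theo}\label{th_known}
Let $\alpha\in\R$ and $0<p,q\le\infty$.
\begin{itemize}
\item[(a)] The maps $C_\varphi:\Ef\to\es$ and $S_\varphi:\es\to\Ef$ are bounded, and $S_\varphi C_\varphi=\Id$.
\item[(b)] The matrix $\omega_I$ is bounded on $\es$ if $I$ is large enough. If $p,q\ge1$, it suffices that $\alpha\in I$.
\item[(c)] If $\es$ is admissible, then $\norm u_\es\approx\sup\big\{\sum_P|P||u(P)v(P)|:\norm v_{\es'}\le1\big\}$.
\end{itemize}
Part (a) and the first assertion of (b) also hold for the spaces weighted by a doubling measure.
\end{theo}
In our normalization, the almost diagonal bound of those articles for $p,q\ge1$ is $\omega_{(\alpha-\eps,\alpha+\eps)}$. Parts (b) and (c) are stated there for $\Gamma$. A general index set splits into finitely many parts on which $P\mapsto\square_P$ is injective. Moving the nodes of each part to $\Gamma$ changes $\Delta$ by a bounded factor, so (b) and (c) hold for all index sets.

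\subsection{Molecules and dual systems}
\begin{deff}
Let $Y$ be an index set. A family $\Psi=\{\psi_P:P\in Y\}\subseteq\Sch'/\mathcal P$ is a \emph{set of molecules of order $I$} if the matrix,
\[
M_\Psi(P,Q):=(|Q|/|P|)^{1/2}\ip{\varphi_Q}{\psi_P},\qquad(P\in Y,\ Q\in\Gamma),
\]
satisfies $|M_\Psi|\lesssim\omega_I$. It is a \emph{set of smooth molecules} if this holds for every $I$.
\end{deff}

\begin{lemma}\label{lemma_mol}
A family $\Psi$ is a set of smooth molecules if and only if, modulo polynomials, the functions $\pi(P)^{-1}\psi_P$ form a bounded subset of $\Sch_0$. If $d=1$ and $\psi\in\Sch$ has integral zero, then $\{\pi(P)\psi:P\in Y\}$ has order $(-1,1)$.
\end{lemma}
\begin{proof}
Let $\theta:=\pi(P)^{-1}\psi_P$ and write $\pi(P)^{-1}\pi(Q)=\pi(j,y)$. Then $\log H(P,Q)\approx1+|j|+\log(1+|y|)$, and,
\[
M_\Psi(P,Q)=\int\hat\varphi(\xi)\,\overline{\hat\theta((A^*)^{-j}\xi)}\,e^{-2\pi iy\xi}\,d\xi.
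\]
For $\theta$ in a bounded subset of $\Sch_0$, integration by parts gives $|M_\Psi(P,Q)|\lesssim b^{-N|j|}(1+|y|)^{-N}$ for every $N$, as required. In the second statement the same estimate holds for $j<0$. For $j\ge0$ we get $b^{-j}(1+|y|)^{-3}\approx\omega_{(-1,1)}(P,Q)$.

Conversely, $\theta=\sum_Q\ip{\psi_P}{\varphi_Q}\pi(P)^{-1}\varphi_Q$, and each Schwartz seminorm of $\pi(P)^{-1}\varphi_Q$ is bounded by a multiple of a power of $H(P,Q)$. For smooth molecules, Equation \eqref{eq_product} shows that this series converges in $\Sch_0$ with uniform bounds.
\end{proof}

\begin{remark}
The same computation shows that the $(L,M,N)$-molecules of \cite{CMR} have order $I$ when $L,M,N$ are large enough. In particular, compactly supported windows are covered.
\end{remark}

Let $\Psi$ have order $I$ and let $\Ef$ be admissible with $\alpha\in I$. As usual, $\ip f{\psi_P}$ means $\sum_Q\ip f{\varphi_Q}\ip{\varphi_Q}{\psi_P}$. The analysis and synthesis maps,
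\[
C_\Psi f:=\big(|P|^{-1/2}\ip f{\psi_P}\big)_P=M_\Psi C_\varphi f,\qquad
S_\Psi u:=\sum_P|P|^{1/2}u(P)\psi_P=S_\varphi M_\Psi^*u,
\]
are bounded from $\Ef$ to $\es$ and from $\es'$ to $\Ef'$, respectively.

\begin{deff}
The set $\Psi$ is \emph{norming} for $\Ef$ if $\norm f_\Ef\lesssim\norm{C_\Psi f}_\es$ for all $f\in\Ef$. A family $\tPsi=\{\tpsi_P:P\in Y\}\subseteq\Sch'/\mathcal P$ is a \emph{dual system on $\Ef$} if the series $S_\tPsi u$ converges unconditionally in $\Sch'/\mathcal P$ for each $u\in\es$, the map $S_\tPsi:\es\to\Ef$ is bounded, and,
\[
f=\sum_P\ip f{\psi_P}\tpsi_P,\qquad(f\in\Ef).
\]
\end{deff}
For $p,q<\infty$ the series then converges unconditionally in norm. For $\Ef=L^2$ these are the usual notions of frame and dual frame.

\section{Lower bounds for almost diagonal matrices}\label{sec_lower}
In this section and the next one, $X$ and $Y$ are index sets, $I=(a_-,a_+)$, $\omega:=\omega_I$, and $M$ is a matrix that satisfies, for some $\eps_0>0$,
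\begin{equation}\label{eq_M}
|M(P,Q)|\lesssim\omega(P,Q)H(P,Q)^{-\eps_0},\qquad(P\in Y,\ Q\in X).
\end{equation}
Let $c_{00}$ be the space of finitely supported sequences on $X$, and let,
\[
\Omega(M):=\big\{z\in[0,1]\times I\ \big|\ \norm u_z\lesssim\norm{Mu}_z\text{ for all }u\in c_{00}\big\}.
\]

\subsection{Perturbation and localization}
\begin{lemma}\label{lemma_open}
\leavevmode
\begin{itemize}
\item[(a)] If $\es=\es^{\alpha,q}_p$ is admissible, $\alpha\in I$, and $\norm u_\es\lesssim\norm{Mu}_\es$ on $c_{00}$, then $(1/p,\alpha)\in\Omega(M)$.
\item[(b)] The set $\Omega(M)$ is relatively open in $[0,1]\times I$, and the lower bound is uniform on its compact subsets.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\es$ be as in (a), and let $w>0$ be a weight such that $\log w$ is $\eta$-Lipschitz, with $\eta\le\eps_0$. Then $|w(P)/w(Q)-1|\le H(P,Q)^\eta-1\le(\eta/\eps_0)H(P,Q)^{\eps_0}$. Hence $|M(wu)-wMu|\lesssim\eta\,\omega(w|u|)$. If $\eta$ is small this error can be absorbed, and we get, uniformly in $w$,
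\begin{equation}\label{eq_weight}
\norm{wu}_\es\lesssim\norm{wMu}_\es,\qquad(u\in c_{00}).
\end{equation}

(a) Let $z=(1/p,\alpha)$ and let $u_k$ be the restriction of $u$ to the nodes with $|P|=b^k$. On sequences supported on one scale, $\norm{\cdot}_\es\approx\norm{\cdot}_z$. Taking $w(j,\lambda)=b^{-\eta|j-k|}$ gives $\norm{u_k}_z\lesssim\sum_jb^{-\eta|j-k|}\norm{(Mu)_j}_z$. We conclude by Young's inequality.

(b) Let $z_0=(1/p_0,\alpha_0)\in\Omega(M)$, so that Equation \eqref{eq_weight} holds for $\norm{\cdot}_{z_0}$. Let $z=(1/p,\alpha)$ be close to $z_0$, and let $u\in c_{00}$ with $\norm u_z=1$. Define $F$ on the disjoint union $X\sqcup Y$ by $F(P)=|P|^{1/p-\alpha}|u(P)|$ on $X$ and $F(P)=|P|^{1/p-\alpha}|Mu(P)|$ on $Y$. Then $\norm F_{\ell^p}\lesssim1$. Including a small power of $|P|$ in the weight, we obtain,
\[
\norm{wF}_{\ell^{p_0}(X)}\lesssim\norm{wF}_{\ell^{p_0}(Y)},\quad\text{whenever $\log w$ is $\eta/2$-Lipschitz}.
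\]

If $p_0=\infty$, this gives $F(P)\lesssim\sup_{Q\in Y}H(P,Q)^{-\eta/2}F(Q)$ for $P\in X$. For $p\ge4/\eta$, Equation \eqref{eq_product} yields $1\lesssim\norm F_{\ell^p(Y)}=\norm{Mu}_z$.

If $p_0<\infty$, let $U(P):=\sup_{Q\in X\sqcup Y}H(P,Q)^{-2}F(Q)$. Then $\log U$ is $2$-Lipschitz, $F/U\lesssim1$, and the measure $\nu$ with masses $U(P)^p$ has total mass $\lesssim1$. For $p$ near $p_0$ we can take $w=U^{p/p_0-1}$, which gives,
\[
\int_X(F/U)^{p_0}\,d\nu\lesssim\int_Y(F/U)^{p_0}\,d\nu.
\]
For a bounded function and a bounded measure, a lower bound on one moment implies a lower bound on any other, by H\"older's inequality. Since $\int_X(F/U)^p\,d\nu=1$, it follows that $\norm{Mu}_z^p=\int_Y(F/U)^p\,d\nu\gtrsim1$. In both cases the constants are uniform for $z$ near $z_0$.
\end{proof}

For the rest of this section we fix a compact convex set $K\subseteq\Omega(M)$ on which $p<\infty$. We let $\alpha_-$ and $\alpha_+$ be the extreme values of $\alpha$ on $K$, and we fix numbers $\alpha_+<\tau'<\tau<a_+$. The local norms are defined with this $\tau$. No constant will depend on the base node $O$ or on $z\in K$.

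\begin{lemma}\label{lemma_local}
There exists $t_0>0$ such that $\norm u_{z,O}\lesssim\norm{Mu}_{z,O}$ for all $z\in K$, all nodes $O$, and all $u\in c_{00}$ supported on $\{t_O\le t_0\}$.
\end{lemma}
\begin{proof}
Let $\gamma:=\alpha-1/p-\tau$, so that $\norm u_{z,O}=|O|^{\alpha-1/p}\norm{n^\gamma u}_z$. By the first inequality in Equation \eqref{eq_triangle},
\[
\frac{|n(P)^\gamma-n(Q)^\gamma|}{n(P)^\gamma+n(Q)^\gamma}\lesssim\min\Big(1,\frac{\Delta(P,Q)}{\Delta(O,Q)}\Big)^\zeta\le\big(t(Q)H(P,Q)\big)^\eta,
\]
where $\eta:=\min(\zeta,\eps_0)$. Therefore,
\[
|M(n^\gamma u)-n^\gamma Mu|\lesssim t_0^\eta\big(n^\gamma\omega|u|+\omega(n^\gamma|u|)\big).
\]
Lemma \ref{lemma_schur} applies to the first term with the local norm, and to the second with the global norm. Hence,
\[
\norm{n^\gamma u}_z\lesssim\norm{M(n^\gamma u)}_z\lesssim\norm{n^\gamma Mu}_z+t_0^\eta\norm{n^\gamma u}_z,
\]
and it suffices to take $t_0$ small.
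\end{proof}

\subsection{A modular inequality}
We now merge the lower bounds at the different points of $K$ into one inequality. For $z=(1/p,\alpha)\in K$ let $\phi_z(t,y):=t^{1-\alpha p}y^p$. The set of exponents,
\[
K^\flat:=\{(1-\alpha p,p)\mid(1/p,\alpha)\in K\},
\]
is compact and convex, because it is the image of $K$ under a projective map whose denominator is positive on $K$.

A \emph{gauge} is a function $\phi(t,y)=\exp g(\log t,\log y)$, where $g:\R^2\to\R$ is concave and $\nabla g\in K^\flat$ almost everywhere. We set $\phi(t,0):=0$. Given a base node $O$, the associated \emph{modular} is,
\[
\Phi(u):=\sum_Q\phi\big(t(Q),n(Q)^{-\tau}|u(Q)|\big).
\]
For $\phi=\phi_z$ this is $\norm u_{z,O}^p$. The constants below do not depend on the gauge.

\begin{lemma}\label{lemma_gauge}
For every gauge, $\phi(t,y)/y$ is non-decreasing in $y$, and $\phi(t,2y)\lesssim\phi(t,y)$. In addition,
\begin{align}
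\phi\Big(t,\sum_ic_iy_i\Big)&\lesssim\sum_ic_i\,\phi(t,y_i),\qquad\Big(c_i\ge0,\ \sum_ic_i\le1\Big),\label{eq_jensen}\\
\Phi(\omega|u|)&\lesssim\Phi(u),\qquad(u\in c_{00}).\label{eq_modbound}
\end{align}
\end{lemma}
\begin{proof}
Mollifications of $g$ have gradient in $K^\flat$. By the mean value theorem and compactness, for any two points there exists $z\in K$ such that,
\begin{equation}\label{eq_mvt}
\phi(t',y')/\phi(t,y)=\phi_z(t',y')/\phi_z(t,y).
\end{equation}
This gives the first two assertions. Let $y=\sum c_iy_i$. The terms with $y_i\ge y/2$ contribute at least $y/2$ to this sum, and they satisfy $\phi(t,y_i)\ge(2y_i/y)\phi(t,y/2)$. Hence $\sum c_i\phi(t,y_i)\ge\phi(t,y/2)$, which proves Equation \eqref{eq_jensen}.

Now let $y(Q):=n(Q)^{-\tau}|u(Q)|$ and,
\[
\mu(P,Q):=\min_\pm\Big(\frac{t(P)}{t(Q)}\Big)^{\alpha_\pm},\qquad
k(P,Q):=\frac{n(P)^{-\tau}\omega(P,Q)n(Q)^\tau}{\mu(P,Q)}.
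\]
Lemma \ref{lemma_schur} gives $\sum_Qk(P,Q)\lesssim1$ and $\sum_Pt(P)k(P,Q)\lesssim t(Q)$. Using Equation \eqref{eq_jensen} and then Equation \eqref{eq_mvt},
\begin{align*}
\phi\big(t(P),n(P)^{-\tau}(\omega|u|)(P)\big)
&\lesssim\sum_Qk(P,Q)\,\phi\big(t(P),\mu(P,Q)y(Q)\big)\\
&\le\sum_Qk(P,Q)\frac{t(P)}{t(Q)}\,\phi\big(t(Q),y(Q)\big).
\end{align*}
Summing over $P$ in any index set gives Equation \eqref{eq_modbound}.
\end{proof}

\begin{lemma}\label{lemma_modular}
There exists $t_1>0$ such that, with $\Tube_O:=\{Q\in X\mid t_O(Q)\ge t_1\}$,
\[
\Phi(u)\lesssim\Phi(Mu)+\Phi(\one_{\Tube_O}u),
\]
for every gauge, every node $O$ and every $u\in c_{00}$.
\end{lemma}
\begin{proof}
Let $R\ge1$ be a parameter. Until it is chosen, the constants do not depend on $R$.

We first smooth the gauge. Let $g_R$ be the convolution of $g$ with a fixed smooth, compactly supported probability density, dilated by the factor $R^2$. Then $g_R$ is concave and,
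\[
\nabla g_R\in K^\flat,\qquad|\nabla^2g_R|\lesssim R^{-2},\qquad|g_R-g|\lesssim R^2.
\]
Let $\phi_R$ and $\Phi_R$ be the corresponding gauge and modular. For $i=(i_1,i_2)\in R\Z^2$, the tangent plane of $g_R$ at $i$ corresponds to a function $c_i\phi_{z_i}$, with $c_i>0$ and $z_i=(1/p_i,\alpha_i)\in K$. By concavity and Taylor's formula,
\begin{equation}\label{eq_tangent}
\phi_R\le c_i\phi_{z_i}\ \text{ everywhere},\qquad
c_i\phi_{z_i}\lesssim\phi_R\ \text{ where }|(\log t,\log y)-i|\lesssim R.
\end{equation}

Next we cut $u\neq0$ according to its size. Let $u^*:=\omega|u|$, regarded as a positive function on $X\sqcup Y$. Then $|u|\lesssim u^*$ and $|Mu|\lesssim u^*$. The functions $\log\omega(\cdot,Q)$ are uniformly Lipschitz, and hence so is $\log u^*$. Thus the map,
\[
\xi:=\big(\log t,\ \log(n^{-\tau}u^*)\big),
\]
is Lipschitz, with a constant independent of $u$ and $O$. Let $\chi:\R^2\to[0,1]$ be a smooth function that equals $1$ on $[-1,1]^2$ and vanishes outside $[-2,2]^2$. Set,
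\[
\chi_i:=\chi((\xi-i)/R),\qquad E_i:=\{P\in X\sqcup Y:|\xi(P)-i|_\infty\le2R\}.
\]
Each node belongs to at most $25$ of the sets $E_i$, and,
\[
|\chi_i(P)-\chi_i(Q)|\lesssim R^{-1}\log H(P,Q)\,\big(\one_{E_i}(P)+\one_{E_i}(Q)\big).
\]
By Equation \eqref{eq_M} it follows that,
\[
|M(\chi_iu)|\lesssim\one_{E_i}|Mu|+R^{-1}\one_{E_i}u^*+R^{-1}\omega(\one_{E_i}|u|).
\]

Let $V:=|Mu|+u^*/R$ on $X\sqcup Y$, where $Mu$ is extended by zero. If $i_1\le\log t_0-2R$, then $\chi_iu$ is supported on $\{t\le t_0\}$. Lemmas \ref{lemma_local} and \ref{lemma_schur} then give $\norm{\chi_iu}_{z_i,O}\lesssim\norm{\one_{E_i}V}_{z_i,O}$. Since $u^*/R\le V\lesssim u^*$, on $E_i$ the point $(\log t,\log(n^{-\tau}V))$ is at distance $\lesssim R$ from $i$. Hence, by Equation \eqref{eq_tangent},
\[
\Phi_R(\chi_iu)\le c_i\norm{\chi_iu}_{z_i,O}^{p_i}\lesssim c_i\norm{\one_{E_i}V}_{z_i,O}^{p_i}\lesssim\Phi_R(\one_{E_i}V).
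\]

Let $t_1:=t_0e^{-3R}$. At each node of $X\setminus\Tube_O$, one of the functions $\chi_i$ with $i_1\le\log t_0-2R$ equals $1$. Summing over these $i$ and using Lemma \ref{lemma_gauge},
\begin{align*}
\Phi_R(\one_{X\setminus\Tube_O}u)\lesssim\Phi_R(V)&\lesssim\Phi_R(Mu)+R^{-1}\Phi_R(u^*)\\
&\lesssim\Phi_R(Mu)+R^{-1}\Phi_R(u).
\end{align*}
Since $\Phi_R(u)<\infty$, we can fix $R$, independently of $\phi$, $O$ and $u$, so that the last term is absorbed. For this $R$ we have $\Phi_R\approx\Phi$.
\end{proof}

\section{Balayage and left inverses}\label{sec_bal}
We order the parameters according to the local embeddings between Besov spaces,
\[
(1/p,\alpha)\preceq(1/\tilde p,\tilde\alpha)\quad\Longleftrightarrow\quad
\alpha\le\tilde\alpha\ \text{ and }\ \alpha-1/p\le\tilde\alpha-1/\tilde p.
\]
For a compact convex set $K$ we let,
\[
\widehat K:=\{z\in[0,1]\times\R\mid z_0\preceq z\preceq z_1\text{ for some }z_0,z_1\in K\}\supseteq K.
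\]
An admissible Besov space is \emph{subordinate} to a set if $(1/p,\alpha)$ belongs to that set. For an admissible Triebel-Lizorkin space we require this of both $(1/p,\alpha)$ and $(1/q,\alpha)$.

\begin{theo}\label{th_matrix}
Let $M$ satisfy Equation \eqref{eq_M}, and let $K_0\subseteq\Omega(M)$ be non-empty, compact and convex. Then there exists a matrix $L$ with $LM=\Id$ such that the following statements hold.
\begin{itemize}
\item[(a)] $|L|$ is bounded on every admissible sequence space subordinate to $\widehat{K_0}$.
\item[(b)] If $J$ is a compact interval, possibly a point, and $[0,1]\times J\subseteq\widehat{K_0}$, then $|L|\lesssim\omega_{J_\eps}$ for some $\eps>0$.
\end{itemize}
\end{theo}

The proof requires one more lemma. Let $K,\tau,\tau'$ and $\Tube_O$ be as in Section \ref{sec_lower}. By Equation \eqref{eq_count} with $a=2$, the set $\Tube_O$ is thin,
\begin{equation}\label{eq_thin}
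\#\{Q\in\Tube_O:b^k\le n(Q)<b^{k+1}\}\lesssim1,\qquad(k\ge0).
\end{equation}
For sequences $u$ on $X$ and $v$ on $Y$ we define,
\[
[u]_O:=\sup_{\Tube_O}n^{-\tau'}|u|,\qquad
\norm v_O:=\inf\Big\{\sum_i\norm{v_i}_{z_i,O}\ \Big|\ v=\sum_iv_i,\ z_i\in K\Big\},
\]
where the sums are finite. Both seminorms are monotone with respect to absolute values.

For $P\in X$ and $m\ge1$, let $P^{(m)}$ be the node $O\in\Gamma$ with $|O|=b^m|P|$ and $x_P\in\square_O$. The sets $X_m(O):=\{P\in X:P^{(m)}=O\}$ form a partition of $X$. Uniformly in $m$ and $O$,
\[
\#X_m(O)\lesssim b^m,\qquad\text{and}\qquad n_O\approx1,\quad t_O\approx b^{-m}\quad\text{on }X_m(O).
\]

\begin{lemma}\label{lemma_envelope}
For each $m\ge1$ there exist a constant $C_m$ and a function $h:X\to[0,\infty)$ such that, for all $O\in\Gamma$,
\begin{align}
&|u(P)|\le h(P)\big([u]_O+C_m\norm{Mu}_O\big),&&(P\in X_m(O),\ u\in c_{00}),\label{eq_point}\\
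&\norm h_{\ell^p(X_m(O))}\lesssim m\,b^{m(1/p-\alpha)},&&((1/p,\alpha)\in K).\label{eq_env}
\end{align}
The implicit constant is independent of $m$.
\end{lemma}
\begin{proof}
We first show that there exists $\Theta=\Theta_m\ge1$ such that, for all $z=(1/p,\alpha)\in K$ and $u\in c_{00}$,
\begin{equation}\label{eq_interior}
b^{m(\alpha-1/p)}\norm u_{\ell^p(X_m(O))}\lesssim\norm{n^{-\tau}u}_{\ell^1(\Tube_O)}+\Theta\norm{Mu}_O,
\end{equation}
with an implicit constant independent of $m$. By homogeneity we may assume that the right side is less than $1$. Consider the gauges,
\[
\phi_K:=\min_{z'\in K}\phi_{z'},\qquad\phi:=\min(\phi_z,\Theta\phi_K).
\]
Write $Mu=\sum c_iv_i$, with $\norm{v_i}_{z_i,O}=1$, $c_i\ge0$ and $\sum c_i<1/\Theta$. Since $\Phi(v_i)\le\Theta$, Equation \eqref{eq_jensen} gives $\Phi(Mu)\lesssim1$. Also $\Phi(\one_{\Tube_O}u)\le\norm{\one_{\Tube_O}u}_{z,O}^p\lesssim1$. By Lemma \ref{lemma_modular}, $\Phi(u)\le C$, with $C$ independent of $\Theta$ and $m$.

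Now choose $\Theta$ so large that, for $t\approx b^{-m}$, the inequality $\phi_K(t,y)\le C/\Theta$ implies $\phi_{z'}(t,y)\le b^{-m}$ for all $z'\in K$. This is possible because that inequality forces $y\to0$ as $\Theta\to\infty$. At each node of $X_m(O)$, with $y=n^{-\tau}|u|$, we then have either $\phi_z(t,y)=\phi(t,y)$ or $\phi_z(t,y)\le b^{-m}$. Hence $\sum_{X_m(O)}\phi_z(t,y)\lesssim1$, which is Equation \eqref{eq_interior}.

Let $C_m:=b^m\Theta_m$ and define, for $P\in X_m(O)$,
\[
\mathcal B_O:=\{u\in c_{00}:[u]_O+C_m\norm{Mu}_O\le1\},\qquad h(P):=\sup_{u\in\mathcal B_O}|u(P)|.
\]
By Equations \eqref{eq_thin} and \eqref{eq_interior}, every $u\in\mathcal B_O$ satisfies,
\begin{equation}\label{eq_ball}
\norm u_{\ell^p(X_m(O))}\lesssim b^{m(1/p-\alpha)}.
\end{equation}
Thus $h$ is finite, and Equation \eqref{eq_point} follows by homogeneity.

It remains to move the supremum inside the norm in Equation \eqref{eq_ball}. The set $F:=\{Q\in\Tube_O:n(Q)^{\tau-\tau'}\le b^m\}$ has $\lesssim m$ elements. If $u\in\mathcal B_O$ vanishes on $F$, then both terms on the right side of Equation \eqref{eq_interior} are $\lesssim b^{-m}$. In that case,
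\begin{equation}\label{eq_small}
|u|\lesssim b^{-m}b^{m(1/p-\alpha)}\quad\text{on }X_m(O).
\end{equation}
The restrictions to $F$ of the elements of $\mathcal B_O$ form a bounded set, which spans a space of dimension $r\lesssim m$. As in Auerbach's lemma, choose $u_1,\dots,u_r\in\mathcal B_O$ so that the modulus of the determinant of their restrictions is at least half of its supremum. By Cramer's rule, each $u\in\mathcal B_O$ agrees on $F$ with a combination $\sum c_iu_i$, where $|c_i|\le2$. The difference $u-\sum c_iu_i$ belongs to $(1+2r)\mathcal B_O$ and vanishes on $F$. By Equation \eqref{eq_small},
\[
h\lesssim\sum_{i=1}^r|u_i|+m\,b^{-m}b^{m(1/p-\alpha)}\quad\text{on }X_m(O).
\]
Equation \eqref{eq_env} now follows from Equation \eqref{eq_ball} and the bound $\#X_m(O)\lesssim b^m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_matrix}]
\emph{Step 1: enlarging the set.} By Lemma \ref{lemma_open}, for small $\eps>0$ the compact convex set,
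\[
K:=\{z\in[\eps,1]\times\R:\operatorname{dist}_\infty(z,K_0)\le3\eps\},
\]
is contained in $\Omega(M)$. We apply the previous lemmas to $K$. If $(1/p,\alpha)\in K_0$, then $(\max(1/p,\eps),\alpha\pm3\eps)\in K$. Consequently, for every $z$ in $Z:=\widehat{K_0}+(\{0\}\times[-\eps,\eps])$ there exist $z_i=(1/p_i,\alpha_i)\in K$, $i=0,1$, such that,
\begin{equation}\label{eq_room}
z_0+(0,\eps)\preceq z\preceq z_1-(0,\eps).
\end{equation}

\emph{Step 2: balayage.} Fix $m$ and $P\in X$, and let $O=P^{(m)}$. Consider the pairs $(u,v)$ with $u\in c_{00}$ and $\norm v_O<\infty$, with the seminorm $h(P)([u]_O+C_m\norm v_O)$. By Equation \eqref{eq_point} and the Hahn-Banach theorem, the functional $(u,Mu)\mapsto u(P)$ has a linear extension to all pairs that is dominated by this seminorm. Since $p<\infty$ on $K$, the finite truncations of $v$ converge to $v$ in $\norm{\cdot}_O$. Hence the extension is given by two sequences $G(P,\cdot)$ and $B(P,\cdot)$. Doing this for each $P$, we obtain matrices that satisfy,
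\begin{equation}\label{eq_bal}
\Id=G+BM,
\end{equation}
and, for all sequences $u,v\ge0$,
\begin{equation}\label{eq_GB}
(|G|u)(P)\le h(P)[u]_{P^{(m)}},\qquad(|B|v)(P)\le C_mh(P)\norm v_{P^{(m)}}.
\end{equation}

\emph{Step 3: the matrix $G$ is small.} Let $z=(1/p,\alpha)\in Z$. By H\"older's inequality, Equation \eqref{eq_env} at $z_1$, and Equation \eqref{eq_room},
\[
\norm h_{\ell^p(X_m(O))}\lesssim m\,b^{m(\max(1/p,1/p_1)-\alpha_1)}\le m\,b^{-m\eps}\,b^{m(1/p-\alpha)}.
\]
In addition, $[u]_O\lesssim(\omega_{(a_-,\tau')}|u|)(O)$. Since $|P|=b^{-m}|O|$ on $X_m(O)$, Lemma \ref{lemma_schur} gives,
\[
\norm{|G|u}_z\lesssim m\,b^{-m\eps}\norm{([u]_O)_{O\in\Gamma}}_z\lesssim m\,b^{-m\eps}\norm u_z,
\]
uniformly in $m$ and $z\in Z$. We fix $m$ so that $|G|$ has norm at most $1/2$ for every $z\in Z$, and so that $t_1b^m\ge2$. From now on constants may depend on $m$. Let,
\[
W:=\sum_{k\ge0}|G|^k,\qquad L:=\sum_{k\ge0}G^kB.
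\]
The matrix $W$ is bounded for $\norm{\cdot}_z$, $z\in Z$. If $G(P,Q)\ne0$, then $Q\in\Tube_{P^{(m)}}$, and therefore $|Q|\ge2|P|$ and $\sigma(x_P-x_Q)\lesssim|Q|^\zeta$. Summing a geometric series along a chain of such pairs shows that,
\begin{equation}\label{eq_support}
W(P,Q)\ne0\quad\Longrightarrow\quad\Delta(P,Q)\approx|Q|.
\end{equation}

\emph{Step 4: the matrix $B$.} Let $(1/s,\alpha)\in Z$, take $z_0$ as in Equation \eqref{eq_room}, and let $r:=\min(s,p_0)$. Then $1/p_0-\alpha_0\ge1/r-\alpha+\eps$. Since $t\le1$ and $\ell^r\subseteq\ell^{p_0}$,
\begin{equation}\label{eq_Bbound}
\norm v_O^r\le\norm v_{z_0,O}^r\le\big(\omega_{((\alpha-\eps)r,\tau r)}|v|^r\big)(O).
\end{equation}
The interval $((\alpha-\eps)r,\tau r)$ contains $\alpha r$, and we have the identities,
\begin{equation}\label{eq_power}
\norm v_{(1/s,\alpha)}^r=\norm{|v|^r}_{(r/s,\alpha r)},\qquad
\norm v_{\dot f^{\alpha,q}_p}^r=\norm{|v|^r}_{\dot f^{\alpha r,q/r}_{p/r}}.
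\end{equation}
By Theorem \ref{th_known}(b), the map $v\mapsto(\norm v_O)_O$ is therefore bounded for $\norm{\cdot}_{(1/s,\alpha)}$, and also on $\dot f^{\alpha,q}_p$ if $\min(p,q)=s$. The same is true of $|B|$, by Equation \eqref{eq_GB}. Indeed, $h$ is bounded, and the matrix of $c\mapsto(c(P^{(m)}))_P$ is $\lesssim\omega$.

Thus $|L|\le W|B|$ is bounded for $\norm{\cdot}_z$, $z\in Z$. All the series involved converge absolutely, and Equation \eqref{eq_bal} gives $LM=\Id$.

\emph{Step 5: proof of (a).} Let $z=(1/p,\alpha)\in\widehat{K_0}$. Since $|L|$ is bounded at $(1/p,\alpha\pm\eps)$, its block from scale $k$ to scale $j$ has norm $\lesssim b^{-\eps|j-k|}$ with respect to $\norm{\cdot}_z$. Hence $|L|$ is bounded on $\dot b^{\alpha,q}_p$ for all $1\le q\le\infty$.

Let $\dot f^{\alpha,q}_p$ be admissible and subordinate to $\widehat{K_0}$. By Step 4 we only need to bound $W$. Let $s:=\max(p,q)>1$. Since $W$ is bounded at $(1/s,\alpha+\eps)$, its columns satisfy $\norm{W(\cdot,Q)}_{(1/s,\alpha+\eps)}\lesssim|Q|^{1/s-\alpha-\eps}$. By H\"older's inequality and Equation \eqref{eq_support},
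\[
|W^*v(Q)|^{s'}\lesssim\sum_{P:\,\Delta(P,Q)\lesssim|Q|}\Big(\frac{|P|}{|Q|}\Big)^{1+(\alpha+\eps)s'}|v(P)|^{s'}
\lesssim\big(\omega_{I'}|v|^{s'}\big)(Q),
\]
where $I':=(-(\alpha+\eps)s',-(\alpha-\eps)s')$. Since $s'=\min(p',q')$, Equation \eqref{eq_power} and Theorem \ref{th_known}(b) show that $W^*$ is bounded on $\dot f^{-\alpha,q'}_{p'}$. By Theorem \ref{th_known}(c), $W$ is bounded on $\dot f^{\alpha,q}_p$.

\emph{Step 6: proof of (b).} Let $J=[\beta_-,\beta_+]$. The point $(0,\beta_++\eps)$ belongs to $Z$. Hence $\tau>\beta_++\eps$ and $W(P,Q)\lesssim(|P|/|Q|)^{\beta_++\eps}$. By Equation \eqref{eq_support}, $W\lesssim\omega_{J_\eps}$. At the point $(1,\beta_-)$, Equation \eqref{eq_Bbound} holds with $r=1$. Applying it to a sequence supported on one node gives,
\[
|B(P,Q)|\lesssim\omega_{J_\eps}(P^{(m)},Q)\lesssim\omega_{J_{\eps/2}}(P,Q).
\]
By Equation \eqref{eq_product}, $|L|\le W|B|\lesssim\omega_{J_{\eps/2}}$.
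\end{proof}

\section{Dual systems in Besov-Triebel-Lizorkin spaces}\label{sec_dual}
For a set of molecules $\Psi$ of order $I$, let $\Omega(\Psi)$ be the set of points $(1/p,\alpha)\in[0,1]\times I$ such that $\Psi$ is norming for $\dot B^{\alpha,p}_p$.

\begin{theo}\label{th_main}
Let $\Psi=\{\psi_P:P\in Y\}$ be a set of molecules of order $I$, and let $K\subseteq[0,1]\times I$ be compact and non-empty.
\begin{itemize}
\item[(a)] The set $\Omega(\Psi)$ is relatively open. If $\Psi$ is norming for some admissible space $\Ef^{\alpha,q}_p$ with $\alpha\in I$, then $(1/p,\alpha)\in\Omega(\Psi)$.
\item[(b)] If one family is a dual system on $\dot B^{\alpha,p}_p$ for all $(1/p,\alpha)\in K$, then $\conv K\subseteq\Omega(\Psi)$.
\item[(c)] Conversely, suppose that $K_0:=\conv K\subseteq\Omega(\Psi)$. Then there exists a family $\tPsi$ that is a dual system on every admissible space $\Ef$ subordinate to $\widehat{K_0}$. Moreover, $C_\tPsi:\Ef'\to\es'$ is bounded, and,
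\[
f=\sum_P\ip f{\psi_P}\tpsi_P,\quad(f\in\Ef),\qquad
g=\sum_P\ip g{\tpsi_P}\psi_P,\quad(g\in\Ef').
\]
\item[(d)] If in (c) we have $[0,1]\times J\subseteq\widehat{K_0}$ for a compact interval $J$, then $\tPsi$ is a set of molecules of order $-J_\eps$, for some $\eps>0$.
\end{itemize}
\end{theo}
\begin{proof}
Consider the matrix from $\Gamma$ to $Y\sqcup\Gamma$ given by,
\[
Mu:=(M_\Psi u,\ u-\Pi u).
\]
By Lemma \ref{lemma_mol}, $|\Pi|\lesssim H^{-N}$ for every $N$. Hence $M$ satisfies Equation \eqref{eq_M} for every open interval with closure in $I$, and the previous results apply on all of $[0,1]\times I$. For $u\in c_{00}$ and $f=S_\varphi u$, we have $C_\varphi f=\Pi u$ and $C_\Psi f=M_\Psi\Pi u$. Thus, for admissible spaces with $\alpha\in I$,
\begin{equation}\label{eq_transfer}
\norm u_\es\lesssim\norm{Mu}_\es+\norm{C_\varphi f}_\es,\qquad\norm{C_\Psi f}_\es\lesssim\norm{Mu}_\es.
\end{equation}
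If $\Psi$ is norming for $\Ef$, it follows that $M$ is bounded below on $c_{00}$ in the norm of $\es$. By Lemma \ref{lemma_open}, $(1/p,\alpha)\in\Omega(M)$. In particular $\Omega(\Psi)\subseteq\Omega(M)$.

Let $K_0\subseteq\Omega(M)$ be compact and convex. Theorem \ref{th_matrix} gives a matrix $L=(L_1,L_2)$ such that,
\begin{equation}\label{eq_L}
L_1M_\Psi+L_2(\Id-\Pi)=\Id.
\end{equation}
We define,
\[
\tpsi_P:=|P|^{-1/2}S_\varphi\big(L_1(\cdot,P)\big),\qquad(P\in Y).
\]
Let $\Ef$ be subordinate to $\widehat{K_0}$. For $u\in\es$ and $g\in\Sch_0$,
\[
\sum_P|P|^{1/2}|u(P)\ip{\tpsi_P}g|\le\sum_Q|Q|\,(|L_1||u|)(Q)\,|C_\varphi g(Q)|<\infty.
\]
Hence $S_\tPsi u$ converges unconditionally, and $S_\tPsi=S_\varphi L_1$ is bounded. Since $(\Id-\Pi)C_\varphi=0$, Equation \eqref{eq_L} gives $S_\tPsi C_\Psi=\Id$ on $\Ef$. We also have $M_\tPsi=(\Pi L_1)^*=L_1^*\Pi$, so that $C_\tPsi=L_1^*C_\varphi$. This map is bounded on $\Ef'$ by Theorem \ref{th_known}(c). Since $S_\varphi(\Id-\Pi)=0$, the adjoint of Equation \eqref{eq_L} gives $S_\Psi C_\tPsi=\Id$ on $\Ef'$.

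Taking $K_0$ to be a point shows that $\Omega(M)\subseteq\Omega(\Psi)$, so the two sets are equal. This proves (a) and (c). In the situation of (d), Theorem \ref{th_matrix}(b) and Equation \eqref{eq_product} give $|\Pi L_1|\lesssim\omega_{J_\eps}$. Therefore $|M_\tPsi|\lesssim\omega_{-J_\eps}$.

Finally, let $\tPsi$ be a family as in (b). The matrix $T=C_\varphi S_\tPsi$ is bounded for $\norm{\cdot}_z$, $z\in K$. By interpolation of weighted $\ell^p$ spaces, $\norm{Tv}_z\lesssim\norm v_z$ for each $z\in\conv K$ and all finitely supported $v$. For $f\in\Sch_0$ we apply this to the truncations of $C_\Psi f$. Their images converge entrywise to $C_\varphi f$, so $\norm{C_\varphi f}_z\lesssim\norm{C_\Psi f}_z$. By Equation \eqref{eq_transfer}, $z\in\Omega(M)=\Omega(\Psi)$.
\end{proof}

For the Lebesgue scale the theorem takes the following form.

\begin{coro}\label{coro_lp}
Let $\Psi$ be a set of molecules of order $I\ni0$, and let $1\le p_0\le2\le p_1\le\infty$. The following are equivalent.
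\begin{itemize}
\item[(a)] $\Psi$ is norming for $\dot F^{0,2}_p$, for each $p\in[p_0,p_1]$.
\item[(b)] $\Psi$ has a dual frame that is a dual system on all these spaces.
\end{itemize}
If $[p_0,p_1]=[1,\infty]$, they are also equivalent to the following.
\begin{itemize}
\item[(c)] $\Psi$ has a dual frame in $L^2$ that is a set of molecules of order $(-\eps,\eps)$, for some $\eps>0$.
\end{itemize}
These statements hold if the interval $[1/2-1/p_0,\,1/2-1/p_1]$ is contained in $I$ and $\Psi$ is norming for the Hilbert space $\dot B^{\alpha,2}_2$ for each $\alpha$ in that interval.
\end{coro}
\begin{proof}
Theorem \ref{th_main} with $K=[1/p_1,1/p_0]\times\{0\}$ shows that (a) implies (b), and also (c) in the case of the full range. Clearly (b) implies (a). Under (c), the matrix identity $M_\tPsi^*M_\Psi\Pi=\Pi$ holds. Its factors are almost diagonal for $\alpha=0$, so (b) follows from Theorem \ref{th_known}. For the last assertion, let $K=\{1/2\}\times[1/2-1/p_0,1/2-1/p_1]$ and note that $\widehat K\supseteq[1/p_1,1/p_0]\times\{0\}$.
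\end{proof}

We now consider the whole class of spaces.

\begin{theo}\label{th_smooth}
Let $\Psi$ be a set of smooth molecules, for example $W(\psi,A,\Lambda)$ with $\psi\in\Sch_0$ and $\Lambda$ relatively separated. The following are equivalent.
\begin{itemize}
\item[(a)] $\Psi$ is norming for each Sobolev space $\dot B^{\alpha,2}_2$, $\alpha\in\R$.
\item[(b)] For some $p\in[1,\infty]$, $\Psi$ is norming for each space $\dot B^{\alpha,p}_p$, $\alpha\in\R$.
\item[(c)] $\Psi$ has a dual frame in $L^2$ that is a set of smooth molecules.
\item[(d)] There exists $\tPsi\subseteq\Sch_0$ such that, on every space $\Ef^{\alpha,q}_p$ with $\alpha\in\R$ and $0<p,q\le\infty$, weighted by any doubling measure, the maps $C_\Psi,C_\tPsi,S_\Psi,S_\tPsi$ are bounded and $S_\tPsi C_\Psi=S_\Psi C_\tPsi=\Id$.
\end{itemize}
\end{theo}
\begin{proof}
Clearly (d) implies (a), and (a) implies (b). Under (c), the matrices $M_\Psi$, $M_\tPsi$, $\Pi$ and their adjoints are $O(H^{-N})$ for every $N$. The identity $M_\tPsi^*M_\Psi\Pi=\Pi$ and its adjoint then give (d), by Theorem \ref{th_known}.

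Assume (b), and let $M$ be the matrix in the proof of Theorem \ref{th_main}. If $K=\{1/p\}\times[-N-1,N+1]$, then $\widehat K\supseteq[0,1]\times[-N,N]$. By Theorem \ref{th_matrix}, for each $N$ the matrix $M$ has a left inverse that is $O(H^{-N})$. We need one left inverse for all $N$, and we obtain it by a Mittag-Leffler argument.

The norms,
\[
\nu_k(T):=\sup_P\sum_Q|T(P,Q)|H(P,Q)^k,
\]
are submultiplicative, increase with $k$, and are finite on $M$. By Equation \eqref{eq_product}, for each $k$ there is a left inverse with $\nu_k<\infty$. Suppose that $L^{(k)}$ is a left inverse with $\nu_{k+1}(L^{(k)})<\infty$. Choose a left inverse $L'$ with $\nu_{k+2}(L')<\infty$. Let $T_r$ be the restriction of $L^{(k)}$ to the entries with $H\le r$, and let,
\[
L^{(k+1)}:=T_r+(\Id-T_rM)L'.
\]
This is a left inverse, $\nu_{k+2}(L^{(k+1)})<\infty$, and,
\[
L^{(k+1)}-L^{(k)}=(T_r-L^{(k)})(\Id-ML').
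\]
Since $\nu_k(T_r-L^{(k)})\le\nu_{k+1}(L^{(k)})/r$, we can choose $r$ so that $\nu_k(L^{(k+1)}-L^{(k)})\le2^{-k}$. The resulting sequence converges in every norm $\nu_k$ to a left inverse $L=(L_1,L_2)$ that is $O(H^{-N})$ for all $N$. The family $\tPsi$ built from $L_1$ as in Theorem \ref{th_main} satisfies (c).
\end{proof}

\section{Applications and examples}\label{sec_app}
\subsection{Inversion of Calder\'on-Zygmund operators}
Let $A=2\,\Id$. Let $\mathcal A$ be Lemari\'e's algebra. It consists of the $L^2$-bounded Calder\'on-Zygmund operators on $\R^d$ with $T1=T^*1=0$, whose kernels satisfy the standard estimates with some H\"older exponent. An operator belongs to $\mathcal A$ if and only if its matrix in Meyer's orthonormal wavelet basis is almost diagonal \cite[Chapter 8]{MC}. In our normalization, this means that the matrix is $\lesssim\omega_{(-\eps,\eps)}$ for some $\eps>0$. The index set consists of $2^d-1$ copies of $\Gamma$, and the basis identifies $\dot F^{0,2}_p$ with $\dot f^{0,2}_p$ for $1\le p\le\infty$ \cite{Me}.

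\begin{theo}\label{th_cz}
Let $T\in\mathcal A$.
\begin{itemize}
\item[(a)] $T$ has a left inverse in $\mathcal A$ if and only if it is bounded below on $H^1$, on $\BMO$ and on each $L^p$, $1<p<\infty$.
\item[(b)] $T$ is invertible in $\mathcal A$ if and only if it is invertible on each of these spaces.
\item[(c)] If $T$ is invertible on $L^2$, then $T^{-1}\in\mathcal A$ if and only if $T^{-1}$ and $(T^{-1})^*$ are bounded on $H^1\cap L^2$ in the norm of $H^1$.
\end{itemize}
\end{theo}
\begin{proof}
The conditions are necessary because $\mathcal A$ is closed under adjoints and acts on all these spaces. Suppose that the lower bounds in (a) hold, at least for finite combinations of wavelets. By Lemma \ref{lemma_open}, the matrix $M$ of $T$ satisfies $[0,1]\times\{0\}\subseteq\Omega(M)$. Theorem \ref{th_matrix}(b) then gives a left inverse in $\mathcal A$. If $T$ is invertible on $L^2$, this left inverse is $T^{-1}$. This proves (a) and (b).

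In (c), interpolation and duality show that $T^{-1}$ is bounded on $L^2\cap\Ef$ in the norm of $\Ef$, for each space $\Ef$ in (a). This gives the lower bounds for finite combinations of wavelets.
\end{proof}

\subsection{Irregular translations without band-limitation}
Corollary \ref{coro_lp} reduces the existence of dual molecules to Hilbert space estimates, which can be checked with the Fourier transform. We illustrate this on the line. The construction in \cite{CMR} asks that $4\rho r<1$, where $\rho$ is the gap of $\Lambda$ and $r$ is the radius of a ball that supports $\hat\psi$. The next result asks only that $4\rho|\xi|<1$ on average.

\begin{coro}\label{coro_hat}
Let $d=1$ and $A=a>1$. Let $Y=\{(j,\lambda):j\in\Z,\lambda\in\Lambda_j\}$ be an index set such that every real number is within distance $\rho$ of each set $\Lambda_j$. Let $\psi\in\Sch(\R)$ have integral zero, and suppose that,
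\begin{equation}\label{eq_crit}
\sum_{j\in\Z}|a^j\xi|\,|\hat\psi(a^j\xi)|^2\big(1-|4\rho a^j\xi|^2\big)>0,\qquad(\xi\ne0).
\end{equation}
Then $\Psi=\{\pi(P)\psi:P\in Y\}$ has a dual frame of molecules of order $(-\eps,\eps)$, and both expansions in Equation \eqref{eq_intro} hold in $H^1$, $\BMO$ and $L^p$, $1<p<\infty$. This applies to $\psi(x)=(1-x^2)e^{-x^2/2}$ with $a=2$ and $\rho=\pi/4$.
\end{coro}
\begin{proof}
By Lemma \ref{lemma_mol}, Corollary \ref{coro_lp} and Theorem \ref{th_main}(c), it suffices to show that $\Psi$ is norming for $\dot H^\alpha$, $|\alpha|\le1/2$. Let $y_j:=|4\rho a^j\xi|$ and,
\[
S_0(\xi):=\sum_jy_j^{-2\alpha}|\hat\psi(a^j\xi)|^2,\qquad S_1(\xi):=\sum_jy_j^{2-2\alpha}|\hat\psi(a^j\xi)|^2.
\]
Since $y^{-2\alpha}(1-y^2)\ge y(1-y^2)$ for $y>0$, Equation \eqref{eq_crit} gives $S_1<S_0$. Both functions are continuous on $\R\setminus\{0\}$ and invariant under $\xi\mapsto a\xi$. Hence $S_0\approx1$ and $S_1\le\theta^2S_0$ for some $\theta<1$.

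Let $f\in\Sch_0$ and $F_j(x):=\ip f{\pi(j,x)\psi}$. Following Gr\"ochenig \cite{Gr92}, we compare $F_j$ with its value at the nearest point of $\Lambda_j$. Wirtinger's inequality on intervals of length at most $\rho$ gives,
\[
\norm{F_j}_2\le(2\rho)^{1/2}\norm{F_j}_{\ell^2(\Lambda_j)}+\frac{2\rho}\pi\norm{F_j'}_2.
\]
By Plancherel's theorem,
\begin{align*}
\sum_ja^{-2j\alpha}\norm{F_j}_2^2&=\int|4\rho\xi|^{2\alpha}S_0(\xi)|\hat f(\xi)|^2\,d\xi,\\
\sum_ja^{-2j\alpha}\Big(\frac{2\rho}\pi\norm{F_j'}_2\Big)^2&=\int|4\rho\xi|^{2\alpha}S_1(\xi)|\hat f(\xi)|^2\,d\xi.
\end{align*}
Minkowski's inequality now yields $(1-\theta)\norm f_{\dot H^\alpha}\lesssim\norm{C_\Psi f}_{(1/2,\alpha)}$. This extends to $\dot H^\alpha$ by density.

For the Mexican hat, put $x=(2\pi\xi)^2$. Equation \eqref{eq_crit} becomes $\sum_jF(4^jx)>0$, where $F(x)=x^{5/2}e^{-x}(4-x)$. One of the points $4^jx$ lies in $[3/4,3]$. There $F>0.7$, because $F$ is log-concave on $(0,4)$, $F(3/4)>0.74$ and $F(3)>0.77$. On $(4,\infty)$, $|F|$ increases up to $(15+\sqrt{65})/4$, where it is less than $0.45$, and then decreases. Exactly one of the points lies in $(4,16]$. The larger ones contribute at most $\sum_{k\ge2}|F(4^k)|<0.01$ in modulus. Hence the sum is positive.
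\end{proof}

\subsection{Sharpness}\label{sec_examples}
Let $d=1$, $A=2$, and let $\{w_{j,k}\}$ be Meyer's orthonormal basis, indexed by $\Gamma$. The following three systems are sets of smooth, band-limited molecules. They are variations on the counterexamples of Tchamitchian and Lemari\'e.

\emph{No exponent can be omitted.} Replace each $w_{j,0}$ by $w_{j,0}-2^\kappa w_{j+1,0}$, and keep the other elements. On the sequence $2^{j(1/p-\alpha-1/2)}\ip f{w_{j,0}}$, measured in $\ell^p(\Z)$, this change acts as $\Id-2^{\kappa-(1/p-\alpha-1/2)}S$, where $S$ is the shift. Hence $\Omega(\Psi)$ is the complement of the line $1/p-\alpha=1/2+\kappa$. On sequences supported on the nodes $(j,0)$, the norms of $\dot f^{0,2}_p$ and $\dot b^{0,p}_p$ are equivalent.

For $|\kappa|\le1/2$, the system is therefore norming for every $\dot F^{0,2}_p$ except the one with $1/p=1/2+\kappa$. It is also norming for every $\dot H^\alpha$ except the one with $\alpha=-\kappa$. By Corollary \ref{coro_lp}, it has no dual frame of molecules of any order $(-\eps,\eps)$.

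\emph{Convexity cannot be replaced by connectedness.} Let $P^{(1)}$ be the dyadic parent of $P\in\Gamma$. Set $r_P=1$ if $P$ is a left child and $r_P=2$ otherwise, and let $\psi_P:=w_P-2^{-1/2}r_Pw_{P^{(1)}}$. In Meyer's basis the analysis map is $\Id-R$, where $Ru(P)=r_Pu(P^{(1)})$. We have,
\[
\norm{Ru}_z=2^{\alpha-1/p}(1+2^p)^{1/p}\norm u_z.
\]
The approximate point spectrum of a non-surjective isometry is the unit circle. Hence $\Omega(\Psi)$ is the complement of the curve $\alpha=1/p-(1/p)\log_2(1+2^p)$, which is strictly concave as a function of $1/p$. The region above this curve is connected and contains $(1/2,0)$, but it is not convex. By Theorem \ref{th_main}, there is a dual system at each of its points, while no single one serves the whole region.

\emph{The canonical dual may fail.} Add to Meyer's basis the functions $c(w_{j,0}-w_{j+1,0})$, $j\in\Z$, with $c>0$. The basis itself, completed with zeros, is a dual frame of smooth molecules. On the closed span of the functions $w_{j,0}$, the frame operator is $\Id+c^2(2\,\Id-S-S^{-1})$. The canonical dual of $w_{0,0}$ is thus a multiple of $\sum_j2^{-\kappa|j|}w_{j,0}$, where $\kappa>0$ and $2^\kappa+2^{-\kappa}=2+c^{-2}$. This function is not in $L^p$ when $|1/p-1/2|\ge\kappa$, and $\kappa\to0$ as $c\to\infty$.

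\section{Possible generalizations and extensions}\label{sec_ext}
The hypotheses of our theorems involve only exponents $p\ge1$, although the conclusion of Theorem \ref{th_smooth} includes $p<1$. We do not know whether a norm equivalence at a single point with $p<1$ implies a reconstruction formula. The use of the Hahn-Banach theorem prevents the present proof from covering that case.

The same step makes the construction non-explicit. It would be useful to bound the constants of the dual molecules in terms of the frame bounds, and to compute the rows in Equation \eqref{eq_bal} by finite optimization problems. Finally, the dual functions obtained here need not be translates and dilates of finitely many windows. Deciding when they can be chosen in that form is a separate problem.

\end{document}
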